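\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}

\newcommand{\mcg}{\mathrm{MCG}}
\newcommand{\Nf}{N^{\mathrm{fill}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\newtheorem{theor}{Theorem}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{prp}[theor]{Proposition}
\theoremstyle{definition}
\newtheorem{innerrep}{}
\newenvironment{restated}[1]{\renewcommand\theinnerrep{\textbf{#1}}\innerrep}{\endinnerrep}

\title[Orbits of filling curves with few self-intersections]{Mapping class group orbits of filling curves\\ with few self-intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the asymptotic number of mapping class group orbits of filling curves with the least possible number of self-intersections on a closed surface of large genus. This proves a conjecture of Mondal.

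More generally, we count the orbits of filling curves with $O(\log g)$ complementary regions on a closed or punctured surface of genus $g$, and the orbits of minimally intersecting filling systems with a prescribed number of components.

The proofs translate orbits into ribbon graphs. They rest on a local limit theorem: in a random $4$-valent ribbon graph, the number of faces and the number of curves are asymptotically independent.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma_{g,n}$ be an oriented surface of genus $g$ with $n$ punctures. Its closed curves with $k$ self-intersections fall into finitely many orbits under the mapping class group $\mcg(\Sigma_{g,n})$. How many there are depends very much on how $k$ compares to $g$. We begin with the two extreme cases.

On a fixed closed surface, Sapir \cite{Sapir} bounded the number of orbits with at most $k$ self-intersections as $k\to\infty$. Aougab and Souto \cite{AougabSouto} then placed it between two exponentials in $\sqrt k$. At the other extreme, Cahn, Fanoni and Petri \cite{CFP} fixed $k$ and let the surface grow. In the closed case they found that the number of orbits is asymptotic to a constant times $g^{k+1}$. Their idea is to record a curve by its ribbon graph and by the surfaces attached to the boundary of this graph. Almost none of their curves admit a Reidemeister move, so the record is almost always a complete invariant, and it can be counted.

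Those curves occupy a small part of the surface. We apply the same idea to curves that \emph{fill}, meaning that all complementary regions are disks or once-punctured disks. If there are $b$ regions, the Euler characteristic gives
$$
k=2g-2+b .
$$
So a filling curve on a closed surface has at least $2g-1$ self-intersections, and Arettines \cite{Arettines} showed that this value is attained. Write $\Nf_{g,n}(k)$ for the number of $\mcg(\Sigma_{g,n})$-orbits of unoriented filling curves with self-intersection number $k$.

Parsad and Sanki \cite{ParsadSanki} gave an upper bound for $\Nf_{g,0}(2g-1)$. Related bounds for filling pairs of simple curves appear in \cite{AougabHuang,AMN}. Recently Mondal \cite[Theorem B]{Mondal} counted the orbits of filling \emph{systems} with $2g-1$ double points and any number of components. Their number $\mathcal N_g$ satisfies
\begin{equation}\label{eq_mondal}
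\mathcal N_g\sim\frac{16^g\,(2g)!}{64\pi\sqrt2\,g^3}.
\end{equation}
This improves the upper bound for single curves. For these she conjectured an asymptotic formula \cite[Conjecture D]{Mondal}, and reduced it to an independence statement that she left open. We prove her conjecture.

\begin{theor}\label{thm_min}
As $g\to\infty$,
$$
\Nf_{g,0}(2g-1)\sim\frac{(4g-2)!}{8\,(2g-1)^2\,(2g-1)!}\sim\frac{16^g\,(2g)!}{256\sqrt{2\pi}\,g^{7/2}} .
$$
\end{theor}

Theorem \ref{thm_min} is the first case of a formula that allows punctures and additional self-intersections. Let $u_N(b)$ be the probability that a uniformly random permutation of $N$ letters has $b$ cycles. Its asymptotics are recalled in \eqref{eq_stirling}.

\begin{theor}\label{thm_main}
Fix $A>0$ and let $k=2g-2+b$. As $g\to\infty$,
$$
\Nf_{g,n}(k)\sim\binom bn\exp\left(-\frac{5(b-n)}{3\log k}\right)\frac{(2k-1)!}{k!}\,u_{4k}(b),
$$
uniformly for $\max\{1,n\}\le b\le A\log g$.
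\end{theor}

The case $b=n$ counts the minimally intersecting filling curves on a punctured surface. The range of $b$ includes the typical values, since our proof shows that almost all ribbon graphs of curves with $k$ double points have about $\log k$ faces. We make no claim when $b/\log g\to\infty$.

The exponential factor accounts for Reidemeister moves. In contrast with \cite{CFP}, they cannot always be ignored.

\begin{cor}\label{cor_rigid}
In the range of Theorem \ref{thm_main}, the proportion of orbits whose curves have only one minimal representative up to ambient isotopy is
$$
\exp\left(-\frac{b-n}{6\log k}\right)+o(1).
$$
\end{cor}

We can also split \eqref{eq_mondal} according to the number of curves. Let $\mathcal N_g^{(c)}$ count those orbits whose systems have $c$ components, so that $\mathcal N_g^{(1)}=\Nf_{g,0}(2g-1)$.

\begin{theor}\label{thm_systems}
Fix $A>0$. As $g\to\infty$, uniformly for $1\le c\le A\log g$,
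$$
\mathcal N_g^{(c)}\sim\mathcal N_g^{(1)}\,\frac{\left(\frac12\log 4g\right)^{c-1}}{(c-1)!\;\Gamma\!\left(1+\frac{c-1}{\log g}\right)} .
$$
The number of components in a uniformly random orbit is asymptotically normal, with mean and variance $\frac12\log g$.
\end{theor}

When $k$ grows, the difficulty in the method of \cite{CFP} moves from the complement to the ribbon graphs themselves. We need the probability that a random $4$-valent ribbon graph has few faces and at the same time consists of one curve. Gamburd \cite{Gamburd} and Chmutov and Pittel \cite{ChmutovPittel} describe the faces of a random ribbon graph using characters of the symmetric group. Their results do not track the curves, and their error terms exceed the probability we are after, which has order $k^{-3/2}$ in Theorem \ref{thm_min}.

Instead we glue the edges one at a time, a standard device for random surfaces (see for instance \cite{BCP}), and stop when about $(\log k)^2$ edges remain. Up to that point, faces and curves close up at rates that are easy to compute. An entropy estimate then shows that the position of an edge along its curve says almost nothing about its position along the faces. This forces the remaining gluing problem to be almost uniformly random. The estimate belongs to the family of first moment bounds for labellings of random regular graphs \cite{Bowen,BackhauszSzegedy}, and its proof borrows Radhakrishnan's use of a random order \cite{Radhakrishnan}.

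\section{Background and set up}

\subsection{Curves on surfaces}
Curves are unoriented, and mapping classes preserve the orientation of the surface and may permute the punctures. A curve is \emph{generic} if its only singularities are transverse double points. It is \emph{minimal} if it has the fewest double points among generic curves in its free homotopy class. A class fills if a minimal representative does.

We use three \emph{Reidemeister moves}, each performed at an embedded unpunctured complementary region. The first removes a monogon and the second removes a bigon. The third \emph{flips} a triangle, by pushing one side across the opposite vertex.

\begin{theor}[\cite{deGraafSchrijver}, Theorem 1, and \cite{HassScott}, Theorem 2.1]\label{thm_moves}
Every generic curve can be made minimal by ambient isotopies and these three moves. Any two homotopic minimal curves are related by ambient isotopies and flips.
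\end{theor}

Flips preserve the number and the topology of the complementary regions, so these depend only on the homotopy class. A proper power of a filling curve has at least $4(2g-1)$ self-intersections. Hence for large $g$ all curves in our range are primitive, as they are required to be in \cite{Mondal}.

\subsection{Ribbon graphs of filling curves}\label{sec_graphs}
Fix a permutation $\rho$ of $4k$ half-edges that consists of $k$ cycles of length $4$. A fixed-point-free involution $a$ of the half-edges defines a $4$-valent ribbon graph. Its \emph{faces} are the cycles of $\rho a$, where $a$ is applied first, and the \emph{degree} of a face is the length of the cycle. Going straight through every vertex decomposes the graph into closed curves. We call them its \emph{components}; they are the orbits of $\langle\rho^2,a\rangle$.

There are $(4k-1)!!$ choices of $a$. A ribbon graph without nontrivial automorphisms arises from exactly $4^kk!$ of them, and any other from fewer.

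A \emph{marked graph} is such a ribbon graph with one component and $b$ faces, $n$ of which are marked. Capping the marked faces with punctured disks and the others with disks gives a curve on $\Sigma_{g,n}$, where $k=2g-2+b$. We call the marked graph \emph{minimal} if this curve is minimal. Two marked graphs are \emph{equivalent} if they are related by isomorphisms and flips. The next lemma adapts the classification of orbits in \cite[Section 2]{CFP}.

\begin{lemma}\label{lem_orbits}
$\Nf_{g,n}(k)$ is the number of equivalence classes of minimal marked graphs.
\end{lemma}
\begin{proof}
A minimal filling curve determines a minimal marked graph, and all of these arise. If two such curves lie in one orbit, a homeomorphism makes them homotopic. By Theorem \ref{thm_moves} their graphs are then equivalent. Conversely, a flip is a homotopy, and an isomorphism of marked graphs extends over the caps to an orientation preserving homeomorphism.
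\end{proof}

\subsection{Ribbon graph automorphisms}
The following rough bound lets us disregard symmetric graphs.

\begin{lemma}\label{lem_aut}
Consider connected ribbon graphs with $v$ vertices, all of valence $4$ or $6$, and $e$ edges, where $e\le 2k$ and $e-v\le k$. Up to isomorphism, at most $k^{k/2}\exp(O(k))$ of them have a nontrivial automorphism.
\end{lemma}
\begin{proof}
Choose an automorphism of prime order $q\le4k$. It acts freely on half-edges, because the graph is connected. Build the graph from one orbit of vertices by repeatedly taking the first unmatched half-edge and specifying its partner. This determines a whole orbit of edges. There are three kinds of steps.
\begin{itemize}
\item The partner lies in a new orbit of vertices. Up to naming the new half-edges, there are $O(1)$ choices.
\item The partner is a translate of the given half-edge. Then $q=2$ and there is one choice.
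\item The partner is another half-edge already present. There are at most $4k$ choices.
\end{itemize}
There are at least $v/q-1$ steps of the first kind, and at most $e/q$ steps of the first and third kinds together. So at most $k/2+1$ of the at most $2k$ steps are of the third kind.
\end{proof}

\subsection{Cycles of random permutations}
We will use the generating functions
$$
U_N(x)=\sum_b u_N(b)x^b=\prod_{i=1}^N\Big(1+\frac{x-1}{i}\Big),\qquad
V_m(y)=\sum_c v_m(c)y^c=\prod_{i=1}^m\Big(1+\frac{y-1}{2i-1}\Big).
$$
Here $v_m(c)$ is the probability that the union of a fixed and a uniformly random perfect matching on $2m$ points has $c$ cycles. Since $V_m(y)=U_m(y/2)/U_m(1/2)$, we have
\begin{equation}\label{eq_v}
v_m(c)=\frac{2^{-c}u_m(c)}{U_m(1/2)},\qquad (2m-1)!!\,v_m(1)=2^{m-1}(m-1)! .
\end{equation}
Uniformly for $1\le b\le A\log N$, we have by \cite{Hwang}
\begin{equation}\label{eq_stirling}
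u_N(b)\sim\frac{(\log N)^{b-1}}{N\,(b-1)!\;\Gamma\!\left(1+\frac{b-1}{\log N}\right)} .
\end{equation}
For bounded $x>0$ we have $U_N(x)=O(xN^{x-1})$. So Stirling's formula gives, in the same range,
\begin{equation}\label{eq_saddle}
x^{-b}U_N(x)=O\big(\sqrt b\,u_N(b)\big)\qquad\text{for } x=b/\log N .
\end{equation}

\section{Counting ribbon graph gluings}

\subsection{Set up}
We need to work with partly glued ribbon graphs. A \emph{fragment} of size $m$ is a set $\Omega$ of $2m$ \emph{legs} with a permutation $\varphi$ and a fixed-point-free involution $s$. One should think of the legs as unglued half-edges, with $\varphi$ following the boundary and $s$ following the curve to the next leg.

A \emph{gluing} is a fixed-point-free involution $a$ of $\Omega$, and its pairs are called edges. We write $F$ for the number of cycles of $\varphi a$ (faces) and $C$ for the number of orbits of $\langle s,a\rangle$ (components). All gluings have the same sign, so the parity of $F$ depends only on the fragment.

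Let $\Lambda$ be the cubic multigraph on $\Omega$ that has an \emph{arc} from $h$ to $\varphi(h)$ for every leg $h$, and a \emph{strand} for every pair $\{h,s(h)\}$. A leg $h$ is \emph{defective} if $\varphi(h)\in\{h,\varphi^{-1}(h),s(h)\}$. The \emph{defect} $d$ of the fragment is the number of defective legs plus twice the number of fixed points of $\varphi$. At most $2d$ legs meet a loop or a multiple edge of $\Lambda$. The fragment $(\rho,\rho^2)$ of Section \ref{sec_graphs} has size $2k$ and defect $0$.

This section is devoted to the following local limit theorem.

\begin{prp}\label{prp_local}
Fix $A,D>0$. Take a fragment of size $m$ and defect at most $D$, and a uniformly random gluing. If $1\le b,c\le A\log m$ and $b$ has the parity of $F$, then
$$
\PP[F=b,\ C=c]=2\,u_{2m}(b)\,v_m(c)\left(1+O\Big(\frac1{\log m}\Big)\right).
$$
\end{prp}

Throughout the section $m$ is large, and implied constants depend only on $A$ and $D$. We set
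$$
B=(2A+2)^2,\qquad K=\lceil(\log m)^2\rceil,\qquad \Psi_t(x,y)=U_{2t}(x)V_t(y),\qquad \gamma_t=\Psi_t/\Psi_{t-1}.
$$
For $t\geq2$, the polynomial $\gamma_t(x,y)$ has nonnegative coefficients and $\gamma_t(0,0)\ge1-2/t$.

\subsection{Gluing all but a few edges}
Gluing two legs $h,h'$ produces a fragment $(\varphi',s')$ on the other legs. Here $\varphi'$ is the first return map of $\varphi\circ(h\,h')$. The cycles of $\varphi\circ(h\,h')$ inside $\{h,h'\}$ are faces that \emph{close} at this step. If $s(h)=h'$ then a component closes, and otherwise $s'$ pairs $s(h)$ with $s(h')$. The faces and components of a gluing that contains $\{h,h'\}$ are those that close, together with those of the rest of the gluing on $(\varphi',s')$.

\begin{lemma}\label{lem_step}
Let $|x|,|y|\le B$. In a fragment of size $t$ and defect $d$, glue a uniformly random pair of legs. Let $d'$ be the new defect, and let $\omega$ be the product of a factor $x$ for each face and a factor $y$ for each component that closes. Then
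\begin{align}
\EE[\omega]&=\gamma_t(x,y)+O\big((1+d^2)/t^2\big),\label{eq_step1}\\
\EE\big[|\omega|B^{d'}\big]&\le\Big(1+\frac{O(1)-d/12}{t}\Big)B^d .\label{eq_step2}
\end{align}
\end{lemma}
\begin{proof}
There are $t(2t-1)$ pairs. A face closes exactly when the two legs are joined by an arc or are both fixed by $\varphi$. A component closes exactly when they are joined by a strand. So, up to $O(d^2)$ exceptions, $2t$ pairs have $\omega=x$, another $t$ pairs have $\omega=y$, and the rest have $\omega=1$. As $\gamma_t=1+\frac{2x+y-3}{2t-1}+O(t^{-2})$, this proves \eqref{eq_step1}.

We always have $|\omega|=O(1)$ and $d'\le d+O(1)$. The pairs at distance at most $3$ in $\Lambda$ have probability $O(1/t)$, so they fit into the $O(1)$ term of \eqref{eq_step2}. Let $h,h'$ be at distance at least $4$. There are three cases.

\emph{Neither leg is fixed by $\varphi$.} The new edges of $\Lambda$ join neighbors of $h$ to neighbors of $h'$. They are not loops and are not parallel to old edges. If the two new arcs are parallel, their ends lay in $2$-cycles of $\varphi$ and were already defective. If the new arc starting at $w=\varphi^{-1}(h)$ is parallel to the new strand, then $w=s(h)$ was already defective. The same holds with $h$ and $h'$ exchanged. So $d'\le d$, with strict inequality if $h$ or $h'$ is defective.

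\emph{Only $h$ is fixed.} Removing $h$ lowers the defect by $3$. The new strand is not parallel to any arc, and the only new arc runs from $\varphi^{-1}(h')$ to $\varphi(h')$. If these two legs differ, the defect gains at most $2$. If they coincide, an already defective leg becomes a fixed point, which again adds $2$. So $d'\le d-1$.

\emph{Both legs are fixed.} Then $\omega=x$ and $d'\le d-6$.

In the first two cases $\omega=1$. So in all three cases $|\omega|B^{d'}\le B^d$, and $|\omega|B^{d'}\le B^d/2$ if one of the two legs is defective. At least $d/3$ legs are defective, so a random pair contains one with probability at least $d/(6t)$. This proves \eqref{eq_step2}.
\end{proof}

Now start with the fragment of Proposition \ref{prp_local} and glue uniformly random pairs one after another. The result is a uniformly random gluing. When the size has dropped to $t$, let $d_t$ be the defect, and let $J_t$ and $I_t$ be the numbers of faces and components closed so far. Put
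$$
Z_t(x,y)=\EE\big[x^{J_t}y^{I_t}\big],\qquad Y_t=\EE\big[|x|^{J_t}|y|^{I_t}B^{d_t}\big],\qquad \Pi_t=\prod_{t<i\le m}\gamma_i(|x|,|y|).
$$

\begin{lemma}\label{lem_early}
For $|x|,|y|\le B$ we have $Y_K=O(\Pi_K)$ and
$$
Z_K(x,y)=\prod_{K<i\le m}\gamma_i(x,y)+O(\Pi_K/K).
$$
\end{lemma}
\begin{proof}
We have $1+d^2=O(B^d)$ and $(O(1)-d/12)B^d\le-4B^d+O(1)$. So Lemma \ref{lem_step} gives
$$
Z_{t-1}=\gamma_tZ_t+O(Y_t/t^2),\qquad Y_{t-1}\le(1-4/t)\,Y_t+O\big(Z_t(|x|,|y|)/t\big).
$$
Let $\zeta\ge1$ be the maximum of $Z_t(|x|,|y|)/\Pi_t$ over $K\le t\le m$. Since $\gamma_t(|x|,|y|)\ge1-2/t$, the second relation yields
$$
\frac{Y_{t-1}}{\Pi_{t-1}}\le\Big(1-\frac2t\Big)\frac{Y_t}{\Pi_t}+O\Big(\frac\zeta t\Big).
$$
As $Y_m\le B^D$, we get $Y_t=O(\zeta\Pi_t)$ for all $t\ge K$. Iterating the first relation and using $|\gamma_t(x,y)|\le\gamma_t(|x|,|y|)$, we find
$$
Z_t(x,y)=\prod_{t<i\le m}\gamma_i(x,y)+O(\zeta\Pi_t/K)\qquad(K\le t\le m).
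$$
Applied at $(|x|,|y|)$, this says $\zeta\le1+O(\zeta/K)$. Hence $\zeta=O(1)$.
\end{proof}

\subsection{Positions along faces and along curves}
Let $r=\lfloor m^{1/10}\rfloor$ and $[r]=\{1,\dots,r\}$. For $z\in[r]\times\{+,-\}$, let $\bar z$ be obtained by changing the sign. A \emph{labelling} is a pair of maps
$$
\beta:\Omega\to[r],\qquad \kappa:\Omega\to[r]\times\{+,-\},\qquad\text{with }\ \kappa(s(h))=\overline{\kappa(h)} .
$$
We regard $\beta(h)$ as a label on the arc ending at $h$, and $\kappa(h)$ as a label on the strand at $h$. The \emph{pattern}
$$
p(h)=\big(\beta(h),\beta(\varphi(h)),\kappa(h)\big)
$$
lists the labels of the three edges of $\Lambda$ at $h$. The \emph{type} $Q$ of the labelling is the distribution of $p(h)$ for a uniformly random leg $h$.

Set $\overline{(i,j,z)}=(j,i,\bar z)$. An edge $\{h,a(h)\}$ of a gluing is \emph{broken} if $p(a(h))\ne\overline{p(h)}$. We call a gluing \emph{mixed} if every labelling with at most $4r$ broken edges has a type within total variation distance $m^{-1/4}$ of the product of its three marginals.

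\begin{lemma}\label{lem_mixed}
A uniformly random gluing is mixed with probability at least $1-\exp(-\sqrt m/7)$.
\end{lemma}
\begin{proof}
Write $H$ for Shannon entropy. Fix a type $Q$, and let $\Delta(Q)$ be its relative entropy with respect to the product of its marginals. There are $2r^3$ patterns, and hence at most $m^{O(r^3)}$ types.

First fix a labelling of type $Q$. There are $m^{O(r)}$ ways to choose at most $4r$ broken edges. The other legs must be matched so that pattern $p$ meets pattern $\bar p\neq p$. This can be done in at most $\prod_p\big((2mQ(p))!\big)^{1/2}$ ways. There are $(2m-1)!!\ge((2m-1)!)^{1/2}$ gluings in all. By the usual entropy bound for multinomial coefficients, the probability of at most $4r$ broken edges is therefore at most
\begin{equation}\label{eq_prob}
m^{O(r^3)}\exp(-mH(Q)).
\end{equation}

Next we count labellings of type $Q$. Pick one uniformly, so that its entropy is the logarithm of their number. Order the legs at random and reveal their patterns in this order. Let $T\subset\{1,2,3\}$ index the edges of $\Lambda$ at $h$ that lead to later legs. By the chain rule, $h$ contributes at most $H\big(p(h)_T\mid p(h)_{T^c}\big)$ to the entropy.

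Suppose $h$ meets no loop or multiple edge. Then $|T|$ is uniform on $\{0,1,2,3\}$, and $T$ is uniform given its size. In particular $T$ and $T^c$ have the same law. The remaining legs contribute $O(\log r)$ in total. Conditional entropy is concave in the joint law, and the laws of the $p(h)$ average to $Q$. So, for a pattern $p$ with law $Q$, the entropy of the labelling is at most
$$
2m\,\EE_T\,H(p_T\mid p_{T^c})+O(\log r)=m\Big(H(Q)-\EE_T\,I(p_T;p_{T^c})\Big)+O(\log r),
$$
where $I$ is mutual information. Each set $T$ of size $1$ or $2$ has probability $1/12$. Moreover
$$
\Delta(Q)=I(p_1;p_2,p_3)+I(p_2;p_3)\le I(p_1;p_2,p_3)+I(p_2;p_1,p_3).
$$
Hence $\EE_T\,I(p_T;p_{T^c})\ge\Delta(Q)/6$.

Combining this with \eqref{eq_prob}, the expected number of labellings of type $Q$ with at most $4r$ broken edges is at most $m^{O(r^3)}\exp(-m\Delta(Q)/6)$. Sum over the types with $\Delta(Q)\ge m^{-1/2}$, noting that $r^3\log m=o(\sqrt m)$. For the other types, apply Pinsker's inequality.
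\end{proof}

Stop the gluing process at size $K$ and number the remaining legs $1,\dots,2K$ uniformly at random. This gives a random fragment $(\varphi_K,s_K)$ on $[2K]$. Complete it with $a_0=(1\,2)(3\,4)\cdots$. The resulting gluing $a$ of the original fragment is uniform.

The same experiment can be run in the opposite order. Choose $a$ first, and then uniformly random legs $h_1,\dots,h_K$ on distinct edges. Give $h_i$ and $a(h_i)$ the numbers $2i-1$ and $2i$, and glue all other edges. Then $\varphi_Ka_0$ is the first return map of $\varphi a$ to the numbered legs.

\begin{lemma}\label{lem_sample}
Let $a$ be mixed and let $\sigma$ be a permutation of $[2K]$. Conditionally on $a$, the laws of $(\varphi_Ka_0,\,s_K)$ and $(\sigma\varphi_Ka_0\sigma^{-1},\,s_K)$ are at total variation distance $O(m^{-1/20})$.
\end{lemma}
\begin{proof}
Write down the cycles of $\varphi a$ one after another, and cut this list into $r$ consecutive blocks of nearly equal length. Let $\beta(h)$ be the block of $h$.

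The legs of each component split into two classes, which are exchanged by both $s$ and $a$. Call one class in each component positive. List the cycles of $sa$ on the positive legs, and cut this list into $r$ blocks as well. If $h$ is positive and lies in block $j$, put $\kappa(h)=(j,+)$ and $\kappa(s(h))=(j,-)$.

In either list, a leg and its successor in the cycle can lie in different blocks only at the end of a block, or at the end of a cycle that meets several blocks. This happens at most $2r$ times per list. So at most $4r$ edges are broken, and the type is within $m^{-1/4}$ of a product. Its first two marginals agree.

It follows that, up to an error $O(Km^{-1/4})$ in total variation, the edges through $h_1,\dots,h_K$ are unbroken and
$$
\beta(h_1),\ \beta(a(h_1)),\ \dots,\ \beta(h_K),\ \beta(a(h_K)),\qquad \kappa(h_1),\ \dots,\ \kappa(h_K)
$$
are independent. The first $2K$ of these variables are identically distributed, and each variable takes any given value with probability $O(1/r)$.

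Consider two legs in blocks $i<j$ of one list. If a cycle starts in a block strictly between them, they lie in different cycles. If no cycle starts in blocks $i,\dots,j$, they lie in the same cycle. At most $2r$ pairs $i<j$ fall under neither case. So, outside an event of probability $O(K^2/r)$, the sampled blocks in each list are distinct and all their pairs fall under one of the two cases. They then determine the first return map.

Thus the $\beta$-values determine $\varphi_Ka_0$, by a rule that is equivariant under permuting the numbered legs. The $\kappa$-values determine which numbered legs are positive and the first return map of $sa$ on them, and hence $s_K$. The lemma follows because the $\beta$-values are exchangeable and independent of the $\kappa$-values.
\end{proof}

\subsection{Gluing the last edges}
We can now show that the last fragment is almost uniformly distributed, apart from a parity constraint.

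\begin{proof}[Proof of Proposition \ref{prp_local}]
Take complex $x,y$ with $1/\log(2m)\le|x|,|y|\le\sqrt B$. For a fragment $(\varphi,s)$ on $[2K]$, define
$$
W(\varphi,s)=\EE\big[x^{J_K}y^{I_K};\ (\varphi_K,s_K)=(\varphi,s)\big].
$$
Because the numbering is random, $W$ is invariant under conjugating $\varphi$ and $s$ simultaneously. If $a_0$ gives $(\varphi,s)$ exactly $f$ faces and $e$ components, put $G(\varphi,s)=x^fy^e$ and $\nu(\varphi,s)=f+e$. Then
$$
\EE[x^Fy^C]=\sum GW,
$$
where sums run over all fragments on $[2K]$. We write $\|\cdot\|$ for the $\ell^1$-norm on this set.

Iterating \eqref{eq_step2} with both weights equal to $B$ shows that a uniform gluing of a fragment of size $t$ and defect $d$ satisfies $\EE[B^{F+C}]\le(2t)^{O(1)}B^d$. We apply this to the original fragment and to the one at size $K$. With Lemma \ref{lem_early}, we get
\begin{equation}\label{eq_tails}
\EE[B^{F+C}]\le m^{O(1)},\qquad \sum|W|B^\nu\le\EE\big[|x|^{J_K}|y|^{I_K}B^\nu\big]\le K^{O(1)}\Pi_K .
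\end{equation}
In particular $\EE[|x|^F|y|^C]\le K^{O(1)}\Pi_K$. Note also that $\Pi_K\ge m^{-2}$.

\emph{Step 1: approximate invariance.} For a permutation $\sigma$ and a gluing $a'$ of $[2K]$, let
$$
T_{\sigma,a'}(\varphi,s)=(\sigma\varphi a'\sigma^{-1}a',\,s).
$$
The map $T=T_{\sigma,a_0}$ conjugates $\varphi a_0$ by $\sigma$, so it preserves $G$ and $\nu$. Moreover $GW$ is the law of $(\varphi_K,s_K)$ weighted by $x^Fy^C$, and this weight depends only on $a$. We use Lemma \ref{lem_sample} for mixed gluings. For the others we use Cauchy--Schwarz, Lemma \ref{lem_mixed} and \eqref{eq_tails}. This gives
$$
\sum|G|\,|W-W\circ T|\le O(m^{-1/20})\,K^{O(1)}\Pi_K+m^{O(1)}e^{-\sqrt m/14}\le m^{-1/21}\Pi_K .
$$
Let $L=\sqrt{\log m}$. Where $\nu\le L$, we have $|G|\ge(\log2m)^{-L}=m^{-o(1)}$. By \eqref{eq_tails}, the terms with $\nu>L$ contribute at most $2^{-L}K^{O(1)}\Pi_K$ to $\|W-W\circ T\|$. Therefore
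\begin{equation}\label{eq_invariance}
\|W-W\circ T_{\sigma,a'}\|\le2^{-L/2}\,\Pi_K
\end{equation}
for $a'=a_0$ and all $\sigma$. By the conjugation invariance of $W$, it holds for every $a'$.

\emph{Step 2: uniformity.} Let $\tau,\tau'$ be transpositions. Choose a transposition $\sigma$ disjoint from both, and gluings $a',a''$ with $a'\sigma a'=\tau$ and $a''\sigma a''=\tau'$. Then
$$
T_{\sigma,a''}T_{\sigma,a'}(\varphi,s)=(\varphi\tau\tau',s).
$$
Every even permutation of $[2K]$ is a product of at most $K$ pairs $\tau\tau'$. Let $\overline W(\varphi,s)$ be the average of $W(\varphi\pi,s)$ over all even $\pi$. By \eqref{eq_invariance},
$$
\|W-\overline W\|\le2K\,2^{-L/2}\,\Pi_K .
$$
By conjugation invariance, $\overline W$ does not depend on $s$, so it depends only on the parity of $\varphi$. In particular $\sum|\overline W|B^\nu\le2\|W\|\,\Psi_K(B,B)\le K^{O(1)}\Pi_K$. Since $|G|^2\le B^\nu$, Cauchy--Schwarz and \eqref{eq_tails} give
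\begin{equation}\label{eq_uniform}
\sum|G|\,|W-\overline W|\le K^{O(1)}2^{-L/4}\,\Pi_K=O\big(\Psi_m(|x|,|y|)/K\big).
\end{equation}
For the last step we used $\Psi_m(|x|,|y|)=\Pi_K\Psi_K(|x|,|y|)\ge K^{-O(1)}\Pi_K$.

\emph{Step 3: evaluation.} For $\epsilon\in\{0,1\}$, consider the fragments for which the number of cycles of $\varphi a_0$ is congruent to $\epsilon$ modulo $2$. This number plus $J_K$ equals $F$, which is congruent to $b$. So the sum of $W$ over these fragments is
$$
\tfrac12\big(Z_K(x,y)+(-1)^{b-\epsilon}Z_K(-x,y)\big).
$$
The average of $G$ over them is $\Psi_K(x,y)+(-1)^\epsilon\Psi_K(-x,y)$. Multiplying and summing over $\epsilon$, we obtain
$$
\sum G\overline W=Z_K(x,y)\Psi_K(x,y)+(-1)^bZ_K(-x,y)\Psi_K(-x,y).
$$
Lemma \ref{lem_early} and \eqref{eq_uniform} now yield
$$
\EE[x^Fy^C]=\Psi_m(x,y)+(-1)^b\Psi_m(-x,y)+O\big(\Psi_m(|x|,|y|)/K\big).
$$
Extract the coefficient of $x^by^c$ by Cauchy's formula on the circles $|x|=b/\log(2m)$ and $|y|=2c/\log m$. The main term is $2u_{2m}(b)v_m(c)$. By \eqref{eq_v} and \eqref{eq_saddle}, the relative error is $O(\sqrt{bc}/K)=O(1/\log m)$.
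\end{proof}

\section{The main theorems}

\subsection{Counting ribbon graphs}
Let $R(k,b,c)$ be the number of isomorphism classes of connected $4$-valent ribbon graphs with $k$ vertices, $b$ faces and $c$ components. Suppose that $b\equiv k\pmod 2$, that $b,c\le A\log k$, and that $b=1$ or $c=1$. The last condition makes connectedness automatic.

The Euler characteristic shows that $F\equiv k\pmod2$ for the fragment $(\rho,\rho^2)$. So Proposition \ref{prp_local} and Lemma \ref{lem_aut} give
\begin{equation}\label{eq_R}
R(k,b,c)\sim\frac{(4k-1)!!}{4^kk!}\cdot2\,u_{4k}(b)\,v_{2k}(c).
\end{equation}
Indeed, the right hand side is $k^k\exp(O(k))$, so graphs with automorphisms are negligible. By \eqref{eq_v},
\begin{equation}\label{eq_R1}
R(k,b,1)\sim\frac{(2k-1)!}{k!}\,u_{4k}(b).
\end{equation}

The constant $C_{k,h}$ in \cite[Theorem 1]{CFP} counts the ribbon graphs of curves with $k$ vertices and genus $h$, with weights that equal $1$ for graphs without automorphisms and are at most $1$ otherwise. So \eqref{eq_R1} also gives the asymptotics of $C_{k,h}$ when $b=k+2-2h=O(\log k)$.

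\subsection{Small faces}
Let $g,n,k,b$ vary along a sequence as in Theorem \ref{thm_main}. It suffices to treat sequences along which $(b-n)/\log k$ converges, say to $\mu$. Choose uniformly a gluing of $(\rho,\rho^2)$ with $F=b$ and $C=1$, and mark a uniformly random set of $n$ faces.

A face is \emph{embedded} if it visits no vertex twice. We call the graph \emph{sparse} if its faces of degree at most $7$ are embedded and pairwise share no vertex. Let $X_\ell$ be the number of unmarked embedded faces of degree $\ell$.

\begin{lemma}\label{lem_poisson}
The graph is sparse with probability tending to $1$. The variables $X_1,X_2,X_3$ converge jointly to independent Poisson variables with means $\mu,\mu/2,\mu/3$.
\end{lemma}
\begin{proof}
Prescribe a bounded number $e$ of edges, and suppose that they close $j$ faces. An unconditioned gluing contains them with probability $(1+o(1))(4k)^{-e}$. Gluing them leaves a fragment of size $2k-e$ and bounded defect, to which Proposition \ref{prp_local} applies. If they close no component, \eqref{eq_stirling} then shows that our conditioned gluing contains them with probability
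\begin{equation}\label{eq_plant}
(1+o(1))\,(4k)^{-e}\,\frac{(b-1)(b-2)\cdots(b-j)}{(\log k)^j}=O(k^{-e}).
\end{equation}
If they close a component, the probability is $0$.

There are $O(k^v)$ bounded sets of edges on $v$ vertices. So the expected number of subgraphs of a given bounded size with more edges than vertices is $O(1/k)$. The boundary of a face that is not embedded has more edges than vertices. So does the union of the boundaries of two faces that share a vertex. This proves the first statement.

It also shows that only vertex-disjoint faces matter in the joint factorial moments of $X_1,X_2,X_3$. There are $(1+o(1))(4k)^\ell/\ell$ ways to prescribe an embedded face of degree $\ell$. The edges of $j$ vertex-disjoint embedded faces close exactly these $j$ faces and no component. All $j$ faces are unmarked with probability $\binom{b-n}j/\binom bj$, and
$$
\frac{(b-1)\cdots(b-j)}{(\log k)^j}\cdot\binom{b-n}j\Big/\binom bj\longrightarrow\mu^j,
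$$
where the left hand side is read as $0$ if $j>b$. By \eqref{eq_plant}, the factorial moment of order $(j_1,j_2,j_3)$ therefore tends to $\prod_\ell(\mu/\ell)^{j_\ell}$. The method of moments finishes the proof.
\end{proof}

For a sparse marked graph $\Gamma$, let $\Gamma^\circ$ be the ribbon graph obtained by collapsing each unmarked triangle to a $6$-valent vertex.

\begin{lemma}\label{lem_class}
A sparse marked graph $\Gamma$ is minimal if and only if $X_1=X_2=0$. If it is minimal and $\Gamma^\circ$ has no nontrivial automorphism, then its equivalence class consists of exactly $2^{X_3}$ isomorphism classes.
\end{lemma}
\begin{proof}
An unmarked embedded monogon or bigon can be removed, so minimality implies $X_1=X_2=0$. Assume this condition. The unmarked triangles lie in disjoint disks, so any subset of them can be flipped.

A flip takes one side from the face across each edge of the triangle, and adds one to the face opposite each corner. These faces have degree at least $8$ in $\Gamma$. No two consecutive sides of such a face border triangles, because the triangles are embedded and share no vertex. So its degree stays at least $4$, whichever subset is flipped. Hence no new move ever becomes available, and the $2^{X_3}$ graphs obtained form the whole equivalence class. By Theorem \ref{thm_moves}, $\Gamma$ is minimal.

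An isomorphism between two of these marked graphs preserves the set of unmarked triangles, so it induces an automorphism of $\Gamma^\circ$. If that automorphism is trivial, the two graphs come from the same subset.
\end{proof}

\subsection{Counting orbits}
We now put the pieces together.

\begin{restated}{Theorem \ref{thm_main}}
Let $k=2g-2+b$. As $g\to\infty$, uniformly for $\max\{1,n\}\le b\le A\log g$,
$$
\Nf_{g,n}(k)\sim\binom bn\exp\left(-\frac{5(b-n)}{3\log k}\right)\frac{(2k-1)!}{k!}\,u_{4k}(b).
$$
\end{restated}
\begin{proof}
Give a minimal marked graph the weight $w=1/M$, where $M$ is the number of isomorphism classes equivalent to it. Give all other marked graphs the weight $0$. By Lemma \ref{lem_orbits}, $\Nf_{g,n}(k)$ is the total weight of the isomorphism classes of marked graphs. Graphs with automorphisms are negligible, so
$$
\Nf_{g,n}(k)=\binom bnR(k,b,1)\,\big(\EE[w]+o(1)\big).
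$$
The graph $\Gamma^\circ$ has $k-2X_3$ vertices and $2k-3X_3$ edges, and it arises from at most $2^k$ ribbon graphs $\Gamma$. By Lemma \ref{lem_aut}, it has a nontrivial automorphism with probability $o(1)$. So, by Lemmas \ref{lem_poisson} and \ref{lem_class}, with probability tending to $1$ we have
$$
w=\mathbf 1_{\{X_1=X_2=0\}}\,2^{-X_3}.
$$
Therefore $\EE[w]\to e^{-\mu}e^{-\mu/2}e^{-\mu/6}=e^{-5\mu/3}$, and \eqref{eq_R1} completes the proof.
\end{proof}

\begin{restated}{Theorem \ref{thm_min}}
As $g\to\infty$,
$$
\Nf_{g,0}(2g-1)\sim\frac{(4g-2)!}{8\,(2g-1)^2\,(2g-1)!}\sim\frac{16^g\,(2g)!}{256\sqrt{2\pi}\,g^{7/2}} .
$$
\end{restated}
\begin{proof}
Take $n=0$, $b=1$ and $k=2g-1$ in Theorem \ref{thm_main}. Since $u_{4k}(1)=1/(4k)$, we obtain $(2k)!/(8k^2k!)$. For the second expression, use $(2k)!/k!\sim4^kk!/\sqrt{\pi k}$.
\end{proof}

\subsection{Random orbits}
The same counts describe what a typical orbit looks like.

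\begin{proof}[Proof of Corollary \ref{cor_rigid}]
We may discard the graphs that are not sparse or for which $\Gamma^\circ$ has a nontrivial automorphism, as they carry a proportion $o(1)$ of the weight. For the other minimal graphs, Theorem \ref{thm_moves} and Lemma \ref{lem_class} show that the minimal representative is unique up to ambient isotopy exactly when $X_3=0$. So the proportion in question is
$$
\frac{\PP[X_1=X_2=X_3=0]}{\EE[w]}+o(1)\longrightarrow\frac{e^{-11\mu/6}}{e^{-5\mu/3}}=e^{-\mu/6}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_systems}]
Let $k=2g-1$. By \cite[Theorem A]{Mondal}, the orbits counted by $\mathcal N_g$ correspond bijectively to the $4$-valent ribbon graphs with $k$ vertices and one face. The curves of a system are the components of its graph. Hence $\mathcal N_g^{(c)}=R(k,1,c)$. By \eqref{eq_R} and \eqref{eq_v},
$$
\frac{\mathcal N_g^{(c)}}{\mathcal N_g^{(1)}}\sim\frac{v_{2k}(c)}{v_{2k}(1)}=2^{1-c}\,2k\,u_{2k}(c),
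$$
and \eqref{eq_stirling} gives the formula.

Comparing \eqref{eq_R} with \eqref{eq_mondal} shows that $\mathcal N_g^{(c)}/\mathcal N_g\sim v_{2k}(c)$, uniformly for $c\le\log g$. The law $v_{2k}$ is that of a sum of independent Bernoulli variables with means $1/(2i-1)$, for $1\le i\le2k$. This sum has mean and variance $\frac12\log g+O(1)$. It is asymptotically normal, and it is at most $\log g$ with probability tending to $1$. The last statement follows.
\end{proof}

\end{document}
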